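\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\muc}{\mu_{\mathrm{circ}}}

\begin{document}

\title[The Circular Law for regular digraphs]{A short proof of the Circular Law\\ for random regular digraphs}
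\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choose a $d$-regular digraph on $n$ vertices uniformly at random. Cook showed that its rescaled eigenvalues obey the Circular Law when $\min(d,n-d)\ge\log^{96}n$. We give a short, self-contained proof, valid whenever $\min(d,n-d)/\log^9n\to\infty$. The smallest singular value of the shifted adjacency matrix is bounded by shuffling pairs of rows and columns. The other singular values are handled by an exact formula for the mean of a regularized determinant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral distributions and the Circular Law}

The \emph{empirical spectral distribution} of an $n\times n$ matrix $M$ with eigenvalues $\lambda_1,\dots,\lambda_n$ is $\mu_M=\frac1n\sum_i\delta_{\lambda_i}$. For random measures $\mu_n$ on $\C$, we write $\mu_n\to\mu$ in probability if $\int\varphi\,d\mu_n\to\int\varphi\,d\mu$ in probability for each $\varphi\in C_c(\C)$. Let $\muc$ be the uniform probability measure on the unit disk.

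The Circular Law identifies $\muc$ as the limit of $\mu_{M/\sqrt n}$ when the entries of $M$ are iid copies of a centered variable of unit variance. Tao and Vu \cite{TV} proved it in this generality, following work of Ginibre, Girko, Bai and many others; the history is told in \cite{BC}. We are concerned with a model in which neither the rows nor the columns are independent. Let
\[
\mA_{n,d}=\big\{A\in\{0,1\}^{n\times n}:\ A\one=A^\tran\one=d\one\big\},
\]
where $\one$ is the all-ones vector. These are the adjacency matrices of $d$-regular digraphs, with loops permitted.

\begin{theorem}[Circular Law]\label{thm:main}
Suppose $d=d(n)$ satisfies $\min(d,n-d)/\log^9n\to\infty$. Let $A_n$ be uniform on $\mA_{n,d}$ and put $\bar A_n=A_n/\sqrt{d(1-d/n)}$. Then $\mu_{\bar A_n}\to\muc$ in probability.
\end{theorem}

This contains the main theorem of Cook \cite[Theorem 1.2]{Cook}, whose proof requires $\min(d,n-d)\ge\log^{96}n$. Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef \cite{L21}, building on Cook's estimates, later covered all smaller degrees tending to infinity. For fixed $d$ the limit is the oriented Kesten--McKay law, as He and Huang \cite{HH} have recently shown. Thus the statement of Theorem \ref{thm:main} is known, and our contribution is the proof. Apart from standard linear algebra and analysis, it uses only three classical inequalities, due to Bernstein, Kleitman and Talagrand. We use no earlier result on random regular graphs and no limit theorem for another matrix ensemble.

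\subsection{The smallest singular value}

The main obstacle to a Circular Law is that a shift of the matrix might be very close to singular. The following bound rules this out.

\begin{theorem}[Smallest singular value]\label{thm:ssv}
Let $2\le d\le n/2$ and $\gamma\ge1$, and let $A$ be uniform on $\mA_{n,d}$. Suppose the deterministic matrix $Z\in\C^{n\times n}$ satisfies $\|Zu\|\le n^\gamma\|u\|$ for all $u\perp\one$, and $Z\one=\zeta\one$, $Z^*\one=\bar\zeta\one$, where $|d+\zeta|\ge n^{-10}$. Then
\[
\pr\big(s_n(A+Z)\le n^{-27\gamma\log_dn}\big)\ll_\gamma\frac{\log^{9/2}n}{\sqrt d}.
\]
\end{theorem}

This is \cite[Theorem 1.7]{Cook}, with the exponent $9/2$ in place of $11/2$. Sharper bounds, with much longer proofs, are known for scalar shifts when $d\le n/\log^2n$ \cite{L19}, and for $Z=0$ when $d$ is proportional to $n$ \cite{JSS}.

\subsection{Overview of the proof}

Our basic tool is the shuffling of \cite{CookSing}. If all rows of $A$ but two are given, then the column sums determine the set $D$ on which these two rows differ. The ones of the first row occupy a uniformly random half of $D$. The same holds for columns.

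Sections \ref{sec:graph}--\ref{sec:nonflat} prove Theorem \ref{thm:ssv}. In Section \ref{sec:graph} we bound from below the probability that an iid Bernoulli matrix is regular. As in \cite{TVW,Cook}, this lets us transfer very unlikely events to $A$, and it gives the only graph property that we need.

In Section \ref{sec:flat} we show that approximate null vectors are not \emph{flat}, that is, not nearly constant on most coordinates. In \cite{Cook} this step takes codegree and expansion estimates, two couplings, and an induction on the degree of flatness. We observe that in \emph{every} regular matrix, each large coordinate of a sparse vector can be greedily assigned a partner column, so that shuffling the pairs affects many rows. One union bound then covers all scales.

Section \ref{sec:nonflat} treats the remaining vectors by averaging over pairs of rows, an idea from \cite{L17,Cook}. We apply Kleitman's inequality in a norm determined by the other rows. This reduces the argument to comparing two counts of switchings.

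In Section \ref{sec:main} we deduce Theorem \ref{thm:main} from Theorem \ref{thm:ssv} and an estimate for a regularized determinant. We prove that estimate in Section \ref{sec:det}: in the Bernoulli model the mean of this determinant has a closed form, and concentration shows that the mean has the typical exponential order. This replaces the Stieltjes transforms, the Lindeberg exchange, the limiting singular value laws and the Gaussian small singular value estimate of \cite{Cook}. Using concentration to compare a determinant with its moments is an idea found in \cite{FRZ,CV}. Han and Song \cite{HS} recently used it, with the second and fourth moments of the unregularized determinant, to prove circular laws for independent entries whose law satisfies a continuity condition.

\subsection{Notation}

We write $f\ll g$ or $f=O(g)$ if $|f|\le Cg$, where $C$ is absolute unless subscripts show otherwise. Throughout, $n$ is large in terms of the fixed parameters $\gamma$ and $z$. The Euclidean and operator norms are both written $\|\cdot\|$, and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. The singular values of $M$ are $s_1(M)\ge\dots\ge s_n(M)$, and $M_{I,J}$ is its submatrix with rows $I$ and columns $J$. The standard basis vectors are $e_j$, and $w\cdot f=\sum_jw_jf_j$. We put
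\[
p=d/n,\qquad \sigma=\sqrt{d(1-p)}.
\]
The matrix $A=(a_{ij})$ is uniform on $\mA_{n,d}$, and $B$ is an $n\times n$ matrix of iid Bernoulli$(p)$ entries.

\section{Graph regularity by counting}\label{sec:graph}

The first lemma rests on the classical fact that balancing the margins does not decrease the number of 0--1 matrices. Sharper bounds are known \cite{OR}, but we do not need them.

\begin{lemma}[Transfer from the Bernoulli model]\label{lem:transfer}
Let $1\le d\le n/2$. For every $\mE\subset\{0,1\}^{n\times n}$ we have $\pr(A\in\mE)\le n^{3n}\,\pr(B\in\mE)$.
\end{lemma}

\begin{proof}
Let $N(r,c)$ count the 0--1 matrices with row sums $r=(r_i)$ and column sums $c=(c_j)$, both of total $nd$. Suppose $r_i>d>r_k$, and fix all rows other than $i$ and $k$. Then $c$ prescribes the sum of these two rows. If that sum consists of $a$ twos, $b$ ones and otherwise zeros, there are $\binom b{r_i-a}$ ways to complete the matrix; if it has any other entry, there are none. Since $2a+b=r_i+r_k$, we have $r_i-a\ge b/2+1$, and so $\binom b{r_i-a}\le\binom b{r_i-a-1}$. Hence $N(r,c)\le N(r-e_i+e_k,c)$. Iterating, and then doing the same for columns, we get $N(r,c)\le|\mA_{n,d}|$.

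The most likely number of ones in $B$ is $nd$, so it occurs with probability at least $(n+1)^{-2}$. All matrices with $nd$ ones are equally likely, and there are at most $(n+1)^{2n}$ pairs $(r,c)$. Therefore $\pr(B\in\mA_{n,d})\ge(n+1)^{-2n-2}\ge n^{-3n}$. The lemma follows, as $A$ has the law of $B$ conditioned on this event.
\end{proof}

Call $(i,k,j,l)\in[n]^4$ a \emph{switching} of $A$ if $a_{ij}=a_{kl}=1$ and $a_{il}=a_{kj}=0$. We count switchings by the telescoping argument familiar from the counting lemma for graph limits \cite{LS}.

\begin{lemma}[Switchings are well distributed]\label{lem:count}
Let $16\log n\le d\le n/2$. With probability at least $1-1/n$, for all $P,Q\subset[n]^2$ the number of switchings with $(i,k)\in P$ and $(j,l)\in Q$ is at least
\[
\tfrac14p^2|P||Q|-16n^2d^{3/2}\sqrt{\log n}.
\]
\end{lemma}

\begin{proof}
Put $E=4n\sqrt{d\log n}\le nd$. By Bernstein's inequality, the sum of the entries of $B_{I,J}$ differs from its mean by more than $E$ with probability at most $2\exp(-E^2/(2nd+2E/3))\le2n^{-6n}$. Take a union bound over the $4^n$ pairs $I,J$ and apply Lemma \ref{lem:transfer}. With probability at least $1-1/n$,
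\begin{equation}\label{eq:disc}
\Big|\sum_{i\in I,\,j\in J}(a_{ij}-p)\Big|\le E\qquad\text{for all }I,J\subset[n].
\end{equation}

Assume \eqref{eq:disc}. The number to be estimated is
\[
\sum_{(i,k)\in P}\ \sum_{(j,l)\in Q}a_{ij}\,a_{kl}\,(1-a_{il})(1-a_{kj}).
\]
Replace $a_{ij},a_{kl},a_{il},a_{kj}$ by $p$, one at a time and in this order. In the first step, the change for fixed $(k,l)$ is $a_{kl}$ times the sum in \eqref{eq:disc}, with
\[
I=\{i:(i,k)\in P,\ a_{il}=0\},\qquad J=\{j:(j,l)\in Q,\ a_{kj}=0\}.
\]
The total change is thus at most $ndE$. In each later step, fix the two indices that do not occur in the entry being replaced. No other factor or constraint involves both remaining indices. So the change is again a sum as in \eqref{eq:disc}, now with a coefficient of modulus at most $p$, and the total is at most $n^2pE=ndE$. After four steps we reach $p^2(1-p)^2|P||Q|$, with an error of at most $4ndE$.
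\end{proof}

\section{Excluding flat vectors}\label{sec:flat}

\subsection{Anti-concentration for one sparse vector}

\begin{lemma}\label{lem:small}
Let $1\le d\le n/2$, $t>0$ and $b,x\in\C^n$. Suppose $x$ has at most $n/16$ nonzero coordinates, of which $m$ have modulus greater than $2t$. Then
\[
\pr\big(\|Ax-b\|\le t\big)\le(n+1)^{2m}\,2^{-\min(md,n)/4}.
\]
\end{lemma}

\begin{proof}
Let $S$ be the support of $x$ and $J=\{j:|x_j|>2t\}$. For an injection $\pi:J\to[n]\setminus S$, put
\[
D_j=\{i:a_{ij}\ne a_{i\pi(j)}\},\qquad T_\pi=\bigcup_{j\in J}D_j.
\]
We claim that every $A\in\mA_{n,d}$ admits a $\pi$ with
\begin{equation}\label{eq:cover}
|T_\pi|\ge\min(md,n)/4.
\end{equation}
Choose the values $\pi(j)$ one at a time, and let $T$ be the union of the sets $D_j$ obtained so far. If $|T|>n/2$, finish arbitrarily. Otherwise consider the next $j\in J$. Every row has at least $d$ entries different from its $j$th entry, so there are at least $nd/2$ positions $(i,l)$ with $i\notin T$ and $a_{il}\ne a_{ij}$. Each column contains at most $2d$ of them. At most $n/8$ columns lie in $S$ or have been used, and these account for at most $nd/4$ positions. Some available column therefore contains at least $d/4$. Taking it as $\pi(j)$ adds at least $d/4$ rows to $T$, which proves the claim.

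Now fix $\pi$. Condition on the sum of columns $j$ and $\pi(j)$ for each $j\in J$, and on all other columns. This determines the sets $D_j$. The entries $a_{ij}$ with $j\in J$ and $i\in D_j$ are then distributed as independent fair bits, conditioned to have exactly $|D_j|/2$ ones for each $j$. This last condition has probability at least $(n+1)^{-m}$.

If we drop the condition, the coordinates of $Ax$ become independent. For $i\in D_j$, flipping the bit $a_{ij}$ (and with it $a_{i\pi(j)}$) moves $(Ax)_i$ by $|x_j|>2t$, because $x_{\pi(j)}=0$. So $|(Ax)_i-b_i|\le t$ has probability at most $1/2$ for each $i\in T_\pi$. Restoring the condition, we find that \eqref{eq:cover} and $\|Ax-b\|\le t$ hold together with probability at most $(n+1)^m2^{-\min(md,n)/4}$. Sum over the at most $n^m$ choices of $\pi$.
\end{proof}

\subsection{A union bound over all scales}

For the rest of the proof of Theorem \ref{thm:ssv}, set
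\begin{equation}\label{eq:param}
q=n^{3\gamma},\qquad r_*=\lceil2\log_dn\rceil,\qquad K=q^{r_*},\qquad\rho=\frac1{K\sqrt n},\qquad\varepsilon=K^{-3}.
\end{equation}
Note that $3\le r_*\le3\log_dn$. As in the treatment of steep vectors in \cite{L19}, we sort the coordinates of a vector by size and look for a gap.

\begin{prop}[Approximate null vectors are spread]\label{prop:spread}
Let $\log^4n\le d\le n/2$, and let $W$ be deterministic with $\|W\|\le n^\gamma$. With probability at least $1-1/n$, every $y\in\C^n$ with $\|(A+W)y\|\le1$ and $\|y\|_\infty\ge K$ has more than $n/\log^2n$ coordinates of modulus at least $1$.
\end{prop}

\begin{proof}
Suppose $y$ is a counterexample. Scaling it down, we may assume $\|y\|_\infty=K$. The sets $S_r=\{j:|y_j|\ge q^r\}$ decrease with $r$, and satisfy $|S_0|\le n/\log^2n$ and $|S_{r_*}|\ge1$. Since $d^{r_*/2}\ge n$, there is $0\le r<r_*$ with $|S_{r+1}|\ge|S_r|/\sqrt d$.

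Form $x$ by rounding the real and imaginary parts of the coordinates of $y/q^r$ to integers, towards zero. Then $x$ is supported in $S_r$. As $\|A+W\|\le2n^\gamma$,
\begin{equation}\label{eq:round}
\|(A+W)x\|\le1+2n^\gamma\sqrt{2n}\le t:=n^{2\gamma}.
\end{equation}
On $S_{r+1}$ we have $|x_j|\ge q-\sqrt2>2t$. Thus, for some $1\le k\le n/\log^2n$, the vector $x$ has exactly $k$ nonzero coordinates, all Gaussian integers of modulus at most $K$, and at least $k/\sqrt d$ of them exceed $2t$ in modulus.

For each $k$ there are at most $(9nK^2)^k$ such vectors. Apply Lemma \ref{lem:small} to each, with $b=-Wx$. Since $\min(k\sqrt d,n)\ge k\log^2n$, the probability that one of them satisfies \eqref{eq:round} is at most
\[
\sum_{k\ge1}\Big(9n(n+1)^2K^2\,2^{-(\log^2n)/4}\Big)^k.
\]
This is at most $1/n$, because $\log K\le9\gamma\log^2n/\log d=o(\log^2n)$.
\end{proof}

For $u\in\C^n$ let $\mD(u)=\{(j,l)\in[n]^2:|u_j-u_l|\ge\rho\}$.

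\begin{cor}\label{cor:flat}
Let $\log^4n\le d\le n/2$ and $M=A+Z$, with $Z$ as in Theorem \ref{thm:ssv}. With probability at least $1-2/n$, every unit vector $u\perp\one$ with $\|Mu\|\le\rho$ or $\|M^*u\|\le\rho$ satisfies $|\mD(u)|\ge n^2/\log^2n$.
\end{cor}

\begin{proof}
Let $W$ agree with $Z$ on $\one^\perp$, and let $W\one=-d\one$. As $Z$ preserves $\one^\perp$, we have $\|W\|\le n^\gamma$. Suppose $\|Mu\|\le\rho$, and for $l\in[n]$ put $y=(u-u_l\one)/\rho$. Then $(A+W)y=Mu/\rho$ has norm at most $1$. Also $\|y\|\ge1/\rho$, since $u\perp\one$, and so $\|y\|_\infty\ge K$. On the event of Proposition \ref{prop:spread}, each $l$ therefore has more than $n/\log^2n$ indices $j$ with $(j,l)\in\mD(u)$. The same argument applies to $M^*=A^\tran+Z^*$, as $A^\tran$ is also uniform on $\mA_{n,d}$.
\end{proof}

\section{Switchings and non-flat vectors}\label{sec:nonflat}

\subsection{Large switchings}

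Let $R_1,\dots,R_n$ be the rows of $M=A+Z$. For $i\ne k$, let $M^{ik}$ be the matrix obtained from $M$ by replacing both $R_i$ and $R_k$ with their average. Define
\[
\|w\|_{ik}=\sup_{f\in\C^n\setminus\{0\}}\frac{|w\cdot f|}{\big(\|M^{ik}f\|^2+\varepsilon^2\|f\|^2\big)^{1/2}},\qquad w\in\C^n.
\]
This is the dual of a Hilbert norm, so it is a Hilbert norm. It is determined by the rows of $A$ other than $i$ and $k$, because these determine $R_i+R_k$. Call a switching $(i,k,j,l)$ \emph{large} if
\[
\|e_j-e_l\|_{ik}>\|R_i-R_k\|_{ik}.
\]
We will show that a small singular value forces many switchings to be large, whereas on average few of them are.

\begin{lemma}\label{lem:large}
Let $u,v$ be unit vectors with $\|Mu\|\le\varepsilon$ and $\|M^*v\|\le\varepsilon$. Then every switching with $(i,k)\in\mD(v)$ and $(j,l)\in\mD(u)$ is large.
\end{lemma}

\begin{proof}
Averaging two coordinates does not increase the Euclidean norm, so $\|M^{ik}u\|\le\varepsilon$. Taking $f=u$ gives $\|e_j-e_l\|_{ik}\ge\rho/(\sqrt2\,\varepsilon)$. On the other hand, for every $f$,
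\[
\tfrac12|v_i-v_k|\,|(R_i-R_k)\cdot f|=|v^*(M-M^{ik})f|\le\varepsilon\|f\|+\|M^{ik}f\|.
\]
Hence $\|R_i-R_k\|_{ik}\le2\sqrt2/\rho$. It remains to note that $\rho^2>4\varepsilon$, since $K>4n$.
\end{proof}

For the upper bound we use the vector form of the Littlewood--Offord inequality.

\begin{theorem}[Kleitman \cite{Kl}]\label{thm:kleitman}
Let $b,w_1,\dots,w_t$ be vectors in a Hilbert space, with $\|w_s\|\ge r>0$ for all $s$. If $\xi_1,\dots,\xi_t$ are independent uniform signs, then
\[
\pr\Big(\Big\|b+\sum_{s=1}^t\xi_sw_s\Big\|<r\Big)\le2^{-t}\binom t{\lfloor t/2\rfloor}\le\frac1{\sqrt t}.
\]
\end{theorem}

\begin{lemma}\label{lem:few}
The expected number of large switchings is at most $2n^2d^{3/2}$.
\end{lemma}

\begin{proof}
Fix $i\ne k$ and condition on the other rows of $A$. This fixes the norm $\|\cdot\|_{ik}$ and the set $D=\{j:a_{ij}\ne a_{kj}\}$. Write $|D|=2h$, where $h\le d$; we may assume $h\ge1$. The set $S=\{j\in D:a_{ij}=1\}$ is a uniform $h$-subset of $D$, and $(i,k,j,l)$ is a switching exactly when $j\in S$ and $l\in D\setminus S$. Let $N$ be the number of these switchings that are large.

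We can generate $S$ as follows. Choose a uniform perfect matching $\{j_t,l_t\}_{t\le h}$ of $D$ and independent uniform signs $\xi_t$. Put $j_t$ in $S$ if $\xi_t=1$, and $l_t$ otherwise. With $w_t=e_{j_t}-e_{l_t}$, we have
\[
R_i-R_k=b+\sum_{t=1}^h\xi_tw_t,
\]
where $b$ is the difference of rows $i$ and $k$ of $Z$. Given $S$, each pair in $S\times(D\setminus S)$ is matched with probability $1/h$. Therefore
\[
\E N=h\,\E\,\big|\{t:\|R_i-R_k\|_{ik}<\|w_t\|_{ik}\}\big|.
\]
Condition on the matching, labeled so that $\|w_1\|_{ik}\ge\dots\ge\|w_h\|_{ik}$. For a given $t$, condition also on $\xi_{t+1},\dots,\xi_h$. Theorem \ref{thm:kleitman} with $r=\|w_t\|_{ik}$ shows that $t$ is counted with probability at most $t^{-1/2}$. Thus $\E N\le h\sum_{t\le h}t^{-1/2}\le2d^{3/2}$. Now sum over $i$ and $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ssv}}

We may assume that $n$ is large and $d\ge2^{14}\log^9n$, since otherwise the bound holds by the choice of the implied constant. By \eqref{eq:param} we have $n^{-27\gamma\log_dn}\le\varepsilon<\min(\rho,n^{-10})$.

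Suppose that $s_n(M)\le\varepsilon$ and that the events of Lemma \ref{lem:count} and Corollary \ref{cor:flat} hold. The matrix $M$ preserves both $\C\one$ and $\one^\perp$. It acts on the former as $d+\zeta$, and $|d+\zeta|>\varepsilon$. So there are unit vectors $u,v\perp\one$ with $\|Mu\|,\|M^*v\|\le\varepsilon$. By Corollary \ref{cor:flat}, the sets $P=\mD(v)$ and $Q=\mD(u)$ have at least $n^2/\log^2n$ elements each. By Lemmas \ref{lem:count} and \ref{lem:large}, the number of large switchings is at least
\[
\frac{n^2d^2}{4\log^4n}-16n^2d^{3/2}\sqrt{\log n}\ge\frac{n^2d^2}{8\log^4n}.
\]
Lemma \ref{lem:few} and Markov's inequality now give
\[
\pr\big(s_n(M)\le\varepsilon\big)\le\frac3n+\frac{16\log^4n}{\sqrt d},
\]
which proves the theorem. \qed

\section{Proof of Theorem \ref{thm:main}: reduction to a regularized determinant}\label{sec:main}

For a real $n\times n$ matrix $H$, put $X(H)=\sigma^{-1}(H-p\one\one^\tran)$. Given $z\in\C$ and $\eta\ge0$, write $Y=X(H)-zI$ and
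\[
F_\eta(H)=\frac1n\log\det(YY^*+\eta^2I)=\frac1n\sum_{i=1}^n\log\big(s_i(Y)^2+\eta^2\big).
\]
Then $F_0(H)=\int\log|\lambda-z|^2\,d\mu_{X(H)}(\lambda)$. Averaging over circles gives the corresponding integral for the disk:
\[
V(z):=\int\log|\lambda-z|^2\,d\muc(\lambda)=
\begin{cases}|z|^2-1,&|z|\le1,\\ \log|z|^2,&|z|>1.\end{cases}
\]
The next proposition is proved in Section \ref{sec:det}.

\begin{prop}[The regularized determinant]\label{prop:det}
Fix $z\ne0$. Let $1\le d\le n/2$ and $(\log n/d)^{1/4}\le\eta\le1$. With probability at least $1-1/n$, we have $F_\eta(A)=V(z)+O_z(\eta)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $A=A_n$ and $X=X(A)$. The matrices $\bar A_n$ and $X$ preserve $\one^\perp$ and agree there, so they share $n-1$ eigenvalues. It thus suffices to show that $\mu_X\to\muc$. Passing from $A$ to $\one\one^\tran-A$ replaces $d$ by $n-d$ and $X$ by $-X$, so we may assume $d\le n/2$.

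Fix $z\ne0$. Let $\eta=(\log n/d)^{1/4}$ and $s_i=s_i(X-zI)$. Apply Theorem \ref{thm:ssv} with $\gamma=1$ and $Z=-p\one\one^\tran-\sigma zI$, for which $d+\zeta=-\sigma z$. Apply also Proposition \ref{prop:det}, at $\eta$ and at $2\eta$. With probability $1-o(1)$,
\begin{equation}\label{eq:three}
s_n\ge e^{-O(\log^2n)},\qquad F_\eta(A)=V(z)+O_z(\eta),\qquad F_{2\eta}(A)=V(z)+O_z(\eta).
\end{equation}
The inequalities $\log(1+\tau)\le\tau$ for $\tau\ge0$ and $\theta\le\log(1+3\theta)$ for $0\le\theta\le1$ give
\[
\log(1+\tau)\le\big(1+\log(1+\tau)\big)\frac\tau{1+\tau}\le\big(1+\log(1+\tau)\big)\log\frac{1+4\tau}{1+\tau}.
\]
Take $\tau=\eta^2/s_i^2$ and average over $i$. On the event \eqref{eq:three},
\[
0\le F_\eta(A)-F_0(A)\le\big(1+\log(1+\eta^2/s_n^2)\big)\big(F_{2\eta}(A)-F_\eta(A)\big)\ll_z\eta\log^2n.
\]
Since $\eta\log^2n=(\log^9n/d)^{1/4}\to0$, we conclude that for every $z\ne0$,
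\[
V_n(z):=\int\log|\lambda-z|^2\,d\mu_X(\lambda)\longrightarrow V(z)\quad\text{in probability}.
\]

The last step is standard (compare \cite{TV,BC}). Schur's inequality gives $\int|\lambda|^2d\mu_X\le\frac1n\|X\|_\HS^2=1$. For any disk $\Omega$, by Cauchy--Schwarz,
\[
\int_\Omega V_n(z)^2\,dz\le\iint_{\C\times\Omega}\big(\log|\lambda-z|^2\big)^2\,d\mu_X(\lambda)\,dz\ll_\Omega\int(1+|\lambda|^2)\,d\mu_X(\lambda)\le2,
\]
where $dz$ is area measure. So, with respect to $\pr\otimes dz|_\Omega$, the functions $V_n-V$ are bounded in $L^2$ and tend to zero in measure. Hence $\E\int_\Omega|V_n-V|\,dz\to0$. For $\varphi\in C_c^\infty(\C)$ it follows that
\[
\int\varphi\,d\mu_X-\int\varphi\,d\muc=\frac1{4\pi}\int\Delta\varphi(z)\big(V_n(z)-V(z)\big)\,dz\longrightarrow0
\]
in probability. Uniform approximation extends this to all $\varphi\in C_c(\C)$.
\end{proof}

\section{Comparison with the Bernoulli ensemble}\label{sec:det}

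\subsection{The mean of the determinant}

For Gaussian matrices, the identity \eqref{eq:dual} below belongs to a known family of duality formulas; see \cite{NK} and \cite[Section 5]{Fo}. Its proof needs only independence and the first two moments of the entries.

\begin{lemma}\label{lem:mean}
Let $z\ne0$ and $\eta>0$, and let $g$ have density $\frac n\pi e^{-n|w|^2}$ on $\C$. Then
\begin{equation}\label{eq:dual}
\E\,e^{nF_\eta(B)}=\E\big(|z|^2+|g+\eta|^2\big)^n.
\end{equation}
Consequently, $\log\E\,e^{nF_\eta(B)}=nV(z)+O_z(n\eta+\log n)$.
\end{lemma}

\begin{proof}
The entries of $X=X(B)$ are independent, with mean $0$ and variance $1/n$. Expanding in principal minors and using the Cauchy--Binet formula,
\[
e^{nF_\eta(B)}=\sum_{|I|=|J|}\eta^{2n-|I|-|J|}\,|\det Y_{I,J}|^2,
\qquad
\det Y_{I,J}=\sum_{T\subset I\cap J}\pm z^{|T|}\det X_{I\setminus T,J\setminus T}.
\]
Products of entries of $X$ over different sets of positions are orthogonal in $L^2$. So the terms of the last sum are orthogonal, and a $k\times k$ minor of $X$ has second moment $k!/n^k$. Also, $\E\,g^k\bar g^l$ equals $k!/n^k$ if $k=l$ and vanishes otherwise. We may therefore drop the constraint $|I|=|J|$ and write
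\begin{align*}
\E\,e^{nF_\eta(B)}
&=\E\sum_{T\subset[n]}|z|^{2|T|}\sum_{I,J\supset T}g^{|I\setminus T|}\eta^{n-|I|}\;\bar g^{|J\setminus T|}\eta^{n-|J|}\\
&=\E\sum_{T\subset[n]}|z|^{2|T|}\,|g+\eta|^{2(n-|T|)}.
\end{align*}
This is \eqref{eq:dual}.

The function $w\mapsto\log(|z|^2+|w|^2)$ is $|z|^{-1}$-Lipschitz. Setting $\eta=0$ on the right of \eqref{eq:dual} thus changes its logarithm by at most $n\eta/|z|$. Moreover,
\[
\E\big(|z|^2+|g|^2\big)^n=n\int_0^\infty e^{n\psi(t)}\,dt,\qquad\psi(t)=\log(|z|^2+t)-t.
\]
The maximum of $\psi$ on $[0,\infty)$ is $V(z)$, attained at $t_0=\max(1-|z|^2,0)$. Using $\psi'\ge-1$ on $[t_0,\infty)$ for the lower bound, and $\int_0^\infty e^{\psi}=1+|z|^2$ for the upper bound, we get
\[
e^{nV(z)}\le n\int_0^\infty e^{n\psi(t)}\,dt\le n(1+|z|^2)\,e^{(n-1)V(z)}.\qedhere
\]
\end{proof}

\subsection{Concentration}

We apply the following inequality to spectral sums, in the manner of Guionnet and Zeitouni \cite{GZ}.

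\begin{theorem}[Talagrand; see {\cite[Corollary 4.10]{Le}}]\label{thm:tal}
Let $\xi\in[0,1]^N$ have independent coordinates, and let $f:\R^N\to\R$ be convex and $L$-Lipschitz. If $m$ is a median of $f(\xi)$, then $\pr(|f(\xi)-m|\ge t)\le4e^{-t^2/(4L^2)}$ for all $t\ge0$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:det}]
The function $\phi(s)=\log(s^2+\eta^2)$ is convex on $[-\eta,\eta]$ and concave on each remaining half-line, and $\phi'(\pm\eta)=\pm1/\eta$. Let $\phi_1$ equal $\phi$ on $[-\eta,\eta]$ and continue along the tangent lines outside. Put $\phi_2=\phi_1-\phi$. Both $\phi_1$ and $\phi_2$ are even, convex and $\eta^{-1}$-Lipschitz. For $a=1,2$, the map
\[
Y\longmapsto\sum_{i=1}^n\phi_a(s_i(Y))=\frac12\operatorname{tr}\phi_a\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}
\]
is convex, since the trace of a convex function of a Hermitian matrix is convex (see \cite[Lemma 1.2]{GZ}). It is $\sqrt n/\eta$-Lipschitz for $\|\cdot\|_\HS$, by the Hoffman--Wielandt inequality $\sum_i(s_i(Y)-s_i(Y'))^2\le\|Y-Y'\|_\HS^2$. Thus $nF_\eta$ is a difference of two convex $L$-Lipschitz functions on $\R^{n\times n}$, where
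\[
L^2=\frac n{\eta^2\sigma^2}\le\frac{2n}{\eta^2d}\le\frac{2n\eta^2}{\log n}.
\]
Let $\kappa$ be the difference of their medians under the law of $B$, and put $G=nF_\eta(B)-\kappa$. By Theorem \ref{thm:tal},
\begin{equation}\label{eq:conc}
\pr(|G|\ge t)\le8e^{-t^2/(16L^2)},\qquad t\ge0.
\end{equation}

We first use \eqref{eq:conc} to locate $\kappa$. Jensen's inequality gives $1/\E e^{|G|}\le\E e^G\le\E e^{|G|}$, and
\[
\E e^{|G|}\le1+8\int_0^\infty e^{t-t^2/(16L^2)}\,dt\le1+32\sqrt\pi\,L\,e^{4L^2}.
\]
So $\kappa=\log\E\,e^{nF_\eta(B)}+O(1+L^2)$. Both $L^2$ and $\log n$ are at most $n\eta$, and Lemma \ref{lem:mean} yields $\kappa=nV(z)+O_z(n\eta)$.

Finally, take $t=12n\eta$ in \eqref{eq:conc} and apply Lemma \ref{lem:transfer}:
\[
\pr\big(|nF_\eta(A)-\kappa|\ge12n\eta\big)\le n^{3n}\cdot8n^{-9n/2}\le\frac1n.\qedhere
\]
\end{proof}

\begin{thebibliography}{LLT$^+$21}

\bibitem[BC12]{BC}
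C.~Bordenave and D.~Chafa\"i.
Around the circular law.
\emph{Probab. Surv.} 9 (2012), 1--89.

\bibitem[Coo17]{CookSing}
N.~Cook.
On the singularity of adjacency matrices for random regular digraphs.
\emph{Probab. Theory Related Fields} 167 (2017), 143--200.

\bibitem[Coo19]{Cook}
N.~Cook.
The circular law for random regular digraphs.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019), 2111--2167. arXiv:1703.05839.

\bibitem[CV09]{CV}
K.~Costello and V.~Vu.
Concentration of random determinants and permanent estimators.
\emph{SIAM J. Discrete Math.} 23 (2009), 1356--1371.

\bibitem[For25]{Fo}
P.~J. Forrester.
Dualities in random matrix theory.
arXiv:2501.07144.

\bibitem[FRZ04]{FRZ}
S.~Friedland, B.~Rider and O.~Zeitouni.
Concentration of permanent estimators for certain large matrices.
\emph{Ann. Appl. Probab.} 14 (2004), 1559--1576.

\bibitem[GZ00]{GZ}
A.~Guionnet and O.~Zeitouni.
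Concentration of the spectral measure for large matrices.
\emph{Electron. Commun. Probab.} 5 (2000), 119--136.

\bibitem[HH26]{HH}
Y.~He and J.~Huang.
The oriented Kesten--McKay law for random regular digraphs.
arXiv:2609.05297.

\bibitem[HS26]{HS}
Y.~Han and Z.~Song.
A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices.
arXiv:2611.25547.

\bibitem[JSS20]{JSS}
V.~Jain, A.~Sah and M.~Sawhney.
The smallest singular value of dense random regular digraphs.
arXiv:2008.04755.

\bibitem[Kle70]{Kl}
D.~J. Kleitman.
On a lemma of Littlewood and Offord on the distributions of linear combinations of vectors.
\emph{Adv. Math.} 5 (1970), 155--157.

\bibitem[Led01]{Le}
M.~Ledoux.
\emph{The Concentration of Measure Phenomenon}.
American Mathematical Society, 2001.

\bibitem[LLT$^+$17]{L17}
A.~Litvak, A.~Lytova, K.~Tikhomirov, N.~Tomczak-Jaegermann and P.~Youssef.
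Adjacency matrices of random digraphs: singularity and anti-concentration.
\emph{J. Math. Anal. Appl.} 445 (2017), 1447--1491.

\bibitem[LLT$^+$19]{L19}
A.~Litvak, A.~Lytova, K.~Tikhomirov, N.~Tomczak-Jaegermann and P.~Youssef.
The smallest singular value of a shifted $d$-regular random square matrix.
\emph{Probab. Theory Related Fields} 173 (2019), 1301--1347.

\bibitem[LLT$^+$21]{L21}
A.~Litvak, A.~Lytova, K.~Tikhomirov, N.~Tomczak-Jaegermann and P.~Youssef.
Circular law for sparse random regular digraphs.
\emph{J. Eur. Math. Soc.} 23 (2021), 467--501.

\bibitem[LS06]{LS}
L.~Lov\'asz and B.~Szegedy.
Limits of dense graph sequences.
\emph{J. Combin. Theory Ser. B} 96 (2006), 933--957.

\bibitem[NK02]{NK}
S.~M. Nishigaki and A.~Kamenev.
Replica treatment of non-Hermitian disordered Hamiltonians.
\emph{J. Phys. A} 35 (2002), 4571--4590.

\bibitem[OR00]{OR}
E.~Ordentlich and R.~M. Roth.
Two-dimensional weight-constrained codes through enumeration bounds.
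\emph{IEEE Trans. Inform. Theory} 46 (2000), 1292--1301.

\bibitem[TV10]{TV}
T.~Tao and V.~Vu.
Random matrices: universality of ESDs and the circular law. With an appendix by M.~Krishnapur.
\emph{Ann. Probab.} 38 (2010), 2023--2065.

\bibitem[TVW13]{TVW}
L.~Tran, V.~Vu and K.~Wang.
Sparse random graphs: eigenvalues and eigenvectors.
\emph{Random Structures Algorithms} 42 (2013), 110--134.

\end{thebibliography}

\end{document}
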